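\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Definition}{Definition}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\prof}{dp}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Edp}{E-dp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\chr}{char}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
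\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cS}{\mathcal S}
\newcommand{\LH}{\mathrm H}
\begin{document}
\sloppy
\title{Stiffness of Higher Order for Finite Free Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finite free resolutions over a noetherian local ring $(A,\fm)$ are stiff: if the coordinates of an element $z$ of the $i$-th syzygy $Z$ vanish at a prime $\fp$ of depth less than $i$, then $z\in\fm Z$. We prove that if they vanish to order $n$ at $\fp$, then $z\in\fm^nZ$. This holds over every regular local ring, ramified or not. It holds over an arbitrary noetherian local ring provided the Hilbert functions at $\fp$ and $\fm$, suitably normalized, agree in degrees below $n$. For $n=1$ the proviso is empty, and one recovers stiffness. Over a regular ring, moreover, the orders along properly intersecting primes add up.

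Examples show that the exponent and the range of $i$ are optimal, and that the proviso cannot be relaxed by a single degree. The proofs rest on infinitesimal thickenings of big Cohen-Macaulay algebras, built in positive residual characteristic from Fontaine's ring $A_{\inf}$.

\medskip
MSC: 13D02, 13D22, 13C14, 13D40, 13H05, 14G45.

Keywords: finite free resolutions; stiffness; order ideals; symbolic powers; Hilbert functions; big Cohen-Macaulay algebras; perfectoid rings.
\end{abstract}

\section{Introduction}
In this paper $(A,\fm,k)$ is a commutative noetherian local ring of any characteristic. We write $\prof$ for depth, and $\fp^{(n)}=\fp^nA_\fp\cap A$ for the symbolic powers of a prime $\fp$. By a finite free resolution we mean an acyclic complex
\[
{\bf F}\quad=\quad 0\to F_s\to\cdots\to F_i\stackrel{d_i}{\to}F_{i-1}\to\cdots\to F_0
\]
of finitely generated free modules, minimal or not. Its syzygies are $Z_i=\im d_i\subset F_{i-1}$, $i\ge1$.

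Simon and Strooker \cite{SS} call $A$ stiff if, in every minimal such resolution and on any bases, each column of $d_i$ generates an ideal of grade at least $i$. They prove that rings of equal characteristic are stiff, and that stiffness of Gorenstein rings is equivalent to the Canonical Element Conjecture. The columns in question are the coordinate vectors of the elements of $Z_i\setminus\fm Z_i$. So stiffness says that
\begin{equation}\label{stiff}
Z_i\cap\fp F_{i-1}\subset\fm Z_i\qquad\text{whenever }i>\prof A_\fp .
\end{equation}

Suppose now that the coordinates of $z\in Z_i$ vanish to order $n$ along $\fp$. One would like to conclude that $z$ lies $n$ steps deep in $Z_i$. Some care is needed when $A$ is singular. In $A=k[[x,y]]/(xy)$ take $\fp=(x)$ and the free ideal $Z_1=(x^N+y)$. The element $x^{N+1}=x(x^N+y)$ belongs to $\fp^{N+1}$, yet not to $\fm^2Z_1$. Here the ring is smooth at $\fp$ and has a double point at $\fm$. To measure such a jump we use the Hilbert series $H_A(T)=\sum_j\dim_k(\fm^j/\fm^{j+1})T^j$.

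\begin{Definition}
Let $\fp$ be a prime of $A$ and $n\ge1$. If $A$ is complete, we say that it is `$n$-level along $\fp$' when
\begin{equation}\label{level}
H_A(T)\equiv(1-T)^{-\dim A/\fp}\,H_{A_\fp}(T)\pmod{T^n}.
\end{equation}
In general, $A$ is $n$-level along $\fp$ if $\widehat A$ is $n$-level along some minimal prime of $\fp\widehat A$.
\end{Definition}

Every ring is $1$-level along every prime. A regular ring is $n$-level along every prime for all $n$. If $A$ is excellent, then $\widehat A/\fp\widehat A$ is reduced and equidimensional, so (\ref{level}) can be tested on $A$ itself. The two series in (\ref{level}) are those compared by Bennett \cite{Be}; for instance, they are equal when $A/\fp$ is regular and $A$ is normally flat along $\fp$.

Our results are the following.

\begin{Theorem}\label{main}
Let $A$ be a noetherian local ring which is $n$-level along $\fp$. Then every finite free resolution over $A$ satisfies
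\[
Z_i\cap\fp^{(n)}F_{i-1}\subset\fm^nZ_i\qquad\text{whenever }i>\prof A_\fp .
\]
In particular, over any regular local ring this holds for all $\fp$, all $n$ and all $i>\htt\fp$.
\end{Theorem}

\begin{Theorem}\label{add}
Let $A$ be regular, and let $\fp_1,\dots,\fp_r$ be nonzero primes of heights $h_1,\dots,h_r$ with $\htt(\fp_1+\dots+\fp_r)=h_1+\dots+h_r$. Then, for all $n_1,\dots,n_r\ge1$, every finite free resolution satisfies
\[
Z_i\cap\big(\fp_1^{(n_1)}\cap\dots\cap\fp_r^{(n_r)}\big)F_{i-1}\subset\fm^{n_1+\dots+n_r}Z_i
\qquad\text{whenever }i>1+\sum_j(h_j-1).
\]
\end{Theorem}

In both theorems the exponent and the range of $i$ are optimal. One might hope to remove the hypothesis from Theorem~\ref{main}, or to trade it for a larger $i$. We show in section 6 that $(n-1)$-level is not enough, for any $n\ge2$. For ordinary powers, raising $i$ by one does replace the hypothesis on hypersurfaces, but no fixed increase works for complete intersections of codimension three. That section also extends Theorem~\ref{main} to several columns.

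The case $n=1$ of Theorem~\ref{main} is known. In equal characteristic it is the order ideal theorem of Evans-Griffith and Hochster-Huneke \cite{EG}, \cite[\S10]{HH1}, which is also \cite[Th. 1]{SS}. In mixed characteristic it was Dutta's order ideal conjecture \cite{Du}, and the proof in \cite{SS} applies there now that Andr\'e has constructed big Cohen-Macaulay modules \cite{An1}. The refinements we know of, to complexes with homology \cite[\S9.5]{BH} and of the related intersection theorems \cite{AIN}, \cite{CF}, all concern elements or maps which are nonzero modulo $\fm$.

At the other extreme, let $A$ be regular and let $\bf F$ be the Koszul complex on a system of parameters, with $i=\dim A$. Theorem~\ref{main} then contains the Zariski-Nagata theorem $\fp^{(n)}\subset\fm^n$ \cite[Th. 2.11]{DD}. Theorem~\ref{add} is in the same way a version for syzygies of the containments studied by Kurano-Roberts \cite{KR} and Sather-Wagstaff \cite{SW}. To our knowledge the statements about syzygies are new for $n\ge2$ and for $r\ge2$ respectively, even for rings containing a field.

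\section{Preliminaries}
Infinitely generated modules will occur, so, like \cite{SS}, we use the Ext-depth $\Edp Y=\inf\{j:\Ext^j_A(k,Y)\ne0\}$. The Ext-depth of $Y_\fq$ is taken over $A_\fq$. If $\fq$ contains a weakly regular sequence on $Y$ of length $h$, then $\Edp Y_\fq\ge h$. We need the Acyclicity Lemma in this form.

\begin{Lemma}\label{acyc}
Let ${\bf Y}=0\to Y_s\to\cdots\to Y_0\to0$ be a complex of modules, $t$ the largest index with $\LH_t({\bf Y})\ne0$, and $\fq$ an associated prime of $\LH_t({\bf Y})$. If $\Edp(Y_j)_\fq\ge h$ for all $j$, then $t\le s-h$.
\end{Lemma}
\begin{proof}
Localize so that $\fq=\fm$. The hypothesis gives $\Ext^j(k,{\bf Y})=0$ for $j<h-s$, whereas $\Ext^{-t}(k,{\bf Y})=\Hom(k,\LH_t({\bf Y}))\ne0$.
\end{proof}

The next statement and its proof are a slight variation on \cite[Th. 6]{SS}.

\begin{Lemma}\label{tor}
Let $Y$ be a module killed by a power of $\fp$, and suppose that $\Edp Y_\fq\ge\htt(\fq/\fp)-\delta$ for all primes $\fq\supset\fp$. Then $\Tor_i^A(M,Y)=0$ for $i>\prof A_\fp+\delta$ and every finitely generated $M$ of finite projective dimension.
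\end{Lemma}
\begin{proof}
Let $t$ be the largest index with $\Tor_t(M,Y)\ne0$, if there is one, and let $\fq$ be associated to this module. Then $\fq\supset\fp$. Apply Lemma~\ref{acyc} to the minimal resolution of $M_\fq$ tensored with $Y_\fq$. It gives $t\le\pd M_\fq-\htt(\fq/\fp)+\delta$. Finally $\pd M_\fq\le\prof A_\fq\le\prof A_\fp+\htt(\fq/\fp)$, by the Auslander-Buchsbaum formula and Bass' Lemma \cite[Lemma 4]{SS}.
\end{proof}

We next recall a lifting property. Let $V$ be a Cohen ring of residual characteristic $p$. Let $\Lambda$ be a ring which is separated and complete for an ideal $\fa$ containing $p$, and let $\fb\subset\fa$ be a closed ideal. Then
\begin{equation}\label{lift}
\text{every ring homomorphism $V\to\Lambda/\fb$ lifts to $\Lambda$.}
\end{equation}
Indeed, a compatible map $V\to\Lambda/\fa^j$ is given for $j=1$. For any $j$, such a map and the given one combine to a map into $\Lambda/(\fa^j\cap(\fa^{j+1}+\fb))$. This lifts to $\Lambda/\fa^{j+1}$, because $V$ is formally smooth over $\mathbb Z_p$ for the $p$-adic topology \cite[\S\S28, 29]{Ma}. Now pass to the limit.

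For the rest of this section $A$ is complete. We fix a prime $\fp$, put $D=A/\fp$ and $e=\dim D$, and write $L$ for the fraction field of $D$. Let $(V,\pi)$ be the discrete valuation ring $k[[\pi]]$ if $\chr k=0$, and a Cohen ring of $k$ with $\pi=p$ if $\chr k=p>0$.

\begin{Lemma}\label{norm}
There are a local homomorphism $V\to A$ inducing the identity on $k$, with $\pi\mapsto0$ if $\chr k=0$, and elements $x_1,\dots,x_a\in\fm$, with the following property. The ring $D$ is finite over its power series subring $D_0=\overline V[[x_1,\dots,x_a]]$, and $L$ is separable over the fraction field of $D_0$. Here $\overline V=k$ and $a=e$ if $\pi D=0$, while $\overline V=V$ and $a=e-1$ otherwise.
\end{Lemma}
\begin{proof}
When $\chr L=0$ this is Cohen's structure theorem. When $\chr L=p$, the Cohen-Gabber theorem \cite[Th. 1.1]{KS} provides a coefficient field of $D$ and parameters for which the extension is finite and generically separable. Lift $V\to k\to D$ to $A$ by (\ref{lift}).
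\end{proof}

A $D$-algebra $B$ is balanced big Cohen-Macaulay if $B\ne\fm B$ and every system of parameters of $D$ is a regular sequence on $B$. Such an algebra is torsion-free over $D$. All that we use about their existence, and about perfectoid rings, is collected in

\begin{Proposition}\label{big}
There exist an $\fm$-adically separated and complete balanced big Cohen-Macaulay $D$-algebra $B$, a $V$-algebra $\Lambda$ and a non zerodivisor $\xi\in\Lambda$ such that:
\begin{enumerate}
\item[(i)] $\Lambda/\xi\Lambda=B$ as $V$-algebras, and $\xi=\pi$ if $\pi D=0$;
\item[(ii)] for each maximal ideal $\fn$ of $B$, the map $B\to B/\fn$ lifts to a ring map $\rho:\Lambda\to V'$, where $V'$ is a complete discrete valuation ring with residue field $B/\fn$ and uniformizer $\rho(\xi)=\rho(\pi)$.
\end{enumerate}
\end{Proposition}
\begin{proof}
The $\fm$-adic completion of a big Cohen-Macaulay algebra is a balanced one \cite[Cor. 8.5.3]{BH}. If $\chr k=0$, complete a big Cohen-Macaulay algebra from \cite{HH2} to get $B$. Take $\Lambda=B[[\pi]]$, $\xi=\pi$ and $V'=(B/\fn)[[\pi]]$.

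If $\chr D=p$, the absolute integral closure of $D$ is big Cohen-Macaulay \cite{HH2}. Its completion $B$ is again a perfect ring. Take the Witt vectors $\Lambda=W(B)$ and $\xi=p$.

Let $D$ have mixed characteristic. Choose a local extension $D\subset D'$ of complete domains of the same dimension, where $\fm D'$ is maximal and $D'/\fm D'$ is algebraically closed. By a theorem of Andr\'e and Shimomoto \cite[Th. 3.2.1]{An2}, \cite{Sh}, there is an $\fm$-adically complete balanced big Cohen-Macaulay algebra $B$ over $D'$, hence over $D$, which is perfectoid and contains a compatible system $p^\flat$ of $p$-power roots of $p$. Let $B^\flat$ be the inverse limit of $B/pB$ along Frobenius, and $\Lambda=W(B^\flat)=A_{\inf}(B)$. Fontaine's map $\Lambda\to B$ is surjective, its kernel is generated by the non zerodivisor $\xi=p-[p^\flat]$, and $\Lambda$ is $(p,\xi)$-adically complete \cite[\S3]{BMS}.

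In the last two cases $V\to B$ lifts to $\Lambda$ by (\ref{lift}). A maximal ideal $\fn$ contains $\fm B$, since $B$ is complete. The field $B/\fn$ is perfect, since Frobenius is surjective on $B/pB$. Put $V'=W(B/\fn)$, and let $\rho$ be induced by $B\to B/\fn$, respectively by $B^\flat\to B/pB\to B/\fn$. The latter map kills $p^\flat$, so $\rho(\xi)=p$.
\end{proof}

\section{Big Cohen-Macaulay algebras can be thickened}
The proof of (\ref{stiff}) in \cite{SS} tests the resolution against a big Cohen-Macaulay module over $A/\fp$. We need an equally deep module over $A/\fp^{(n)}$ which is large enough to map onto $A/\fm^n$. The aim of this section is

\begin{Theorem}\label{thick}
If $A$ is $n$-level along $\fp$, there is an $A$-algebra $C$ such that:
\begin{enumerate}
\item[(i)] $\fp^{(n)}C=0$;
\item[(ii)] some $A$-linear map $C\to A/\fm^n$ sends $1$ to $1$;
\item[(iii)] $\Tor^A_i(M,C)=0$ for $i>\prof A_\fp$ and every finitely generated $M$ of finite projective dimension.
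\end{enumerate}
\end{Theorem}

For a power series ring over a field, one can let $A$ act on $B[t]/(t)^n$ through the Taylor expansion $f(x)\mapsto f(x+t)$. This is the module of principal parts behind the differential proof of the Zariski-Nagata theorem \cite[\S2.1]{DD}, with coefficients extended to $B$. In mixed characteristic one direction is missing, that of $p$. For symbolic powers in smooth algebras, \cite{DGJ} supplies it by $p$-derivations. We shall use the element $\xi$ instead. This way of thickening a perfectoid ring is borrowed from the period rings of $p$-adic Hodge theory \cite{Fo}, \cite[\S6]{Sc}.

Let $A$ be complete, and keep the notation of section 2. Extend $x_1,\dots,x_a$ to generators $x_1,\dots,x_N$ of $\fm$. Then $A=S/I$ with $S=V[[X_1,\dots,X_N]]$ and $X_l\mapsto x_l$. Let $\fP\subset S$ be the preimage of $\fp$; its height is $c=N+1-e$. Consider the $S$-algebra
\[
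\cS=\Lambda[[X_1,\dots,X_N]].
\]
As $B$ is complete, $X_l\mapsto X_l+x_l$ defines a $B$-automorphism of $B[[X]]$. Therefore the $X_l-x_l$ form a regular sequence in $B[[X]]$, and generate the kernel of evaluation at $x$. Let $\varepsilon:\cS\to B$ be reduction modulo $\xi$ followed by this evaluation. On $S$ it agrees with $S\to D\to B$, by continuity. Choose lifts $b_l\in\Lambda$ of $x_l\in B$ and put $t_l=X_l-b_l$. Then
\[
J=\ker\varepsilon=(\xi,t_1,\dots,t_N)
\]
contains $\fP$ and is generated by a regular sequence. Hence the associated graded ring $\Gr_J\cS$ is the polynomial ring over $B$ on the classes of $\xi,t_1,\dots,t_N$. Define
\[
C_j=\cS/(I\cS+J^j),\qquad G_j=\ker(C_{j+1}\to C_j)\qquad(j\ge0).
\]
Each $C_j$ is an $A$-algebra killed by $\fp^j$. Each $G_j$ is a finitely generated $B$-module, on which $A$ acts through $D\to B$. We compute its rank first over $\fp$, and then over $\fm$. Write $B_L=B\otimes_DL$.

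\begin{Lemma}\label{generic}
There are elements $w_\lambda\in\cS\otimes_SS_\fP$ and integers $m_\lambda\ge0$ such that, for all $j$,
\begin{equation}\label{dec}
(C_j)_\fp=\bigoplus_{m_\lambda<j}\big(A_\fp/\fp^{\,j-m_\lambda}A_\fp\big)\,w_\lambda .
\end{equation}
The $B_L$-module $G_j\otimes_DL$ is free, and its rank is the coefficient of $T^j$ in $(1-T)^{-e}H_{A_\fp}(T)$.
\end{Lemma}
\begin{proof}
For $l>a$, the minimal polynomial of $x_l\in D$ over the fraction field of $D_0$ has coefficients in the normal ring $D_0$. Lift it to $y_l\in V[[X_1,\dots,X_a]][X_l]$. Then $y_l\in\fP$, and Taylor's formula gives
\[
y_l\equiv\varepsilon(\partial y_l/\partial X_l)\,t_l\pmod{(\xi,t_1,\dots,t_a)+J^2}.
\]
By separability the coefficient is a nonzero element of $D$, so it is a unit in $B_L$.

If $\pi D=0$, add $\pi=\xi$ to the list of the $y$'s, and let $U_1,\dots,U_e$ be the classes of $t_1,\dots,t_a$. Otherwise let $U_1,\dots,U_e$ be the classes of $\xi,t_1,\dots,t_a$. In either case we have $c$ elements of $\fP$ whose classes, together with the $U$'s, form a $B_L$-basis of $(J/J^2)\otimes_DL$. As $B_L\ne0$, these $c$ elements are linearly independent in $\fP S_\fP/\fP^2S_\fP$, so they are a regular system of parameters of $S_\fP$. Consequently
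\begin{equation}\label{grad}
(\Gr_J\cS)\otimes_DL=\Gr(S_\fP)\otimes_LB_L[U_1,\dots,U_e].
\end{equation}

Choose a homogeneous $L$-basis of $B_L[U]$, with degrees $m_\lambda$, and lift it to elements $w_\lambda\in J^{m_\lambda}\otimes_SS_\fP$. They define $S_\fP$-linear maps
\[
\bigoplus_{m_\lambda<j}S_\fP/\fP^{\,j-m_\lambda}S_\fP\longrightarrow(\cS/J^j)\otimes_SS_\fP .
\]
Both sides have finite filtrations, and by (\ref{grad}) the maps are bijective on the graded pieces. So they are bijective. Tensoring with $A$ over $S$ gives (\ref{dec}).

By (\ref{grad}) there is a natural $B_L$-linear graded surjection of $\Gr(A_\fp)\otimes_LB_L[U]$ onto $\bigoplus_jG_j\otimes_DL$. Comparing (\ref{dec}) for $j$ and $j+1$ shows that it is bijective. This proves the last assertion.
\end{proof}

\begin{Lemma}\label{flat}
For every $j$ there is an $A$-linear map $C_j\to A/\fm^j$ sending $1$ to $1$. If $A$ is $n$-level along $\fp$, then $G_0,\dots,G_{n-1}$ are flat $B$-modules.
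\end{Lemma}
\begin{proof}
Let $\fn$ be any maximal ideal of $B$. Put $K=B/\fn$ and take $\rho:\Lambda\to V'$ as in Proposition~\ref{big}. The composite $S\to\cS\to V'[[X]]$ takes a regular system of parameters to a regular system of parameters, so it is flat. Thus $A'=A\otimes_SV'[[X]]$ is a flat local $A$-algebra with maximal ideal $\fm A'$ and residue field $K$. In particular $H_{A'}=H_A$.

The map $\Lambda[X]/(\xi,t)^j\to\cS/J^j$ is bijective, since it is so on graded pieces. Also $\rho(\xi)$ is a uniformizer, and the $\rho(b_l)$ are nonunits because $\fm B\subset\fn$. It follows that $(\cS/J^j)\otimes_\Lambda V'=V'[[X]]/(\pi,X)^j$, and hence that
\begin{equation}\label{fibre}
C_j\otimes_\Lambda V'=A'/\fm^jA'
\end{equation}
as $A$-algebras. The right side is flat over the artinian ring $A/\fm^j$, so it is free, with $1$ as part of a basis. Projection to this coordinate gives the first assertion.

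For the second, let $j<n$ and suppose that $G_0,\dots,G_{j-1}$ are flat. As $\xi$ is a non zerodivisor on both $\Lambda$ and $V'$, we have $\Tor_1^\Lambda(B,V')=0$. The same then holds for any flat $B$-module in place of $B$, and so $\Tor_1^\Lambda(C_j,V')=0$. The sequence $0\to G_j\to C_{j+1}\to C_j\to0$ therefore stays exact on tensoring with $V'$, and (\ref{fibre}) yields
\[
G_j\otimes_BK=G_j\otimes_\Lambda V'=\fm^jA'/\fm^{j+1}A'.
\]
This space has dimension $g=\dim_k\fm^j/\fm^{j+1}$. By Nakayama's Lemma there is a surjection $\phi:B_\fn^{\,g}\to(G_j)_\fn$. By Lemma~\ref{generic} and (\ref{level}), $\phi\otimes_DL$ is a surjection between free $B_\fn\otimes_DL$-modules of the same finite rank, so it is injective. Since $B_\fn$ is torsion-free over $D$, the map $\phi$ is injective too. Thus $G_j$ is free at every maximal ideal of $B$, and so it is flat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thick}]
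First let $A$ be complete, and take $C=C_n$. Lemma~\ref{flat} gives (ii), and shows that $C$ has a finite filtration whose quotients are flat $B$-modules. Elements outside $\fp$ act injectively on these quotients, hence on $C$. Since $\fp^nC=0$, we get (i).

For the same reason, any sequence in $A$ which becomes part of a system of parameters of $D$ is weakly regular on $C$. A prime $\fq\supset\fp$ contains such a sequence of length $\htt(\fq/\fp)$, so
\begin{equation}\label{depth}
\Edp C_\fq\ge\htt(\fq/\fp).
\end{equation}
Now (iii) follows from Lemma~\ref{tor}.

In general, take the algebra just constructed for $\widehat A$ and a minimal prime $\fp'$ of $\fp\widehat A$ along which $\widehat A$ is $n$-level. The map $A_\fp\to\widehat A_{\fp'}$ is flat and local with artinian closed fibre. Hence $\fp^{(n)}\subset\fp'^{(n)}$ and $\prof\widehat A_{\fp'}=\prof A_\fp$. As $\Tor^A_i(M,C)=\Tor_i^{\widehat A}(\widehat M,C)$, all three properties pass to $A$.
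\end{proof}

\section{Towards Theorem 1}
It remains to translate a statement about Tor into one about coordinates.

\begin{Lemma}\label{trans}
Let $\bf F$ be a finite free resolution of $M$, let $\fa\subset\fb$ be ideals, and let $i\ge1$. If $\Tor_i(M,A/\fa)\to\Tor_i(M,A/\fb)$ is zero, then $Z_i\cap\fa F_{i-1}\subset\fb Z_i$.
\end{Lemma}
\begin{proof}
If $z=d_iw\in\fa F_{i-1}$, then $w$ is a cycle modulo $\fa$. So it is a boundary modulo $\fb$, that is, $w\in Z_{i+1}+\fb F_i$. Apply $d_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{thick} (i) and (ii), we have $\fp^{(n)}\subset\fm^n$, and the surjection $A/\fp^{(n)}\to A/\fm^n$ factors through $C$. By (iii) it induces zero on $\Tor_i(\coker d_1,-)$ for $i>\prof A_\fp$. Lemma~\ref{trans} finishes the proof.
\end{proof}

In \cite{SS}, stiffness is tied to the Canonical Element Conjecture, and thereby to its equivalent, the Monomial Conjecture. The latter has a version of order $n$ as well. Its usual statement is the case $n=1$, $u=1$ of

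\begin{Corollary}
Let $A$ be complete and $n$-level along $\fp$, and let $y_1,\dots,y_e$ be a system of parameters for $A/\fp$. If $u(y_1\cdots y_e)^s\in(y_1^{s+1},\dots,y_e^{s+1})+\fp^{(n)}$ for some $s\ge0$, then $u\in(y_1,\dots,y_e)+\fm^n$.
\end{Corollary}
\begin{proof}
Any powers of the $y$'s, in any order, are weakly regular on $C_n$. So the given relation implies $u\cdot1\in(y_1,\dots,y_e)C_n$. Apply the map $C_n\to A/\fm^n$.
\end{proof}

\section{Towards Theorem 2}
Let $A$ and $\fp_1,\dots,\fp_r$ be as in Theorem~\ref{add}. Let $C(j)$ be an algebra as in Theorem~\ref{thick} for $\fp_j$ and $n_j$. Since $A$ is regular, property (iii) says that $C(j)$ has flat dimension at most $h_j$. We work in the derived category of $A$.

\begin{Lemma}\label{indep}
For each nonempty $E\subset\{1,\dots,r\}$, the derived tensor product of the $C(j)$, $j\in E$, has homology only in degree $0$.
\end{Lemma}
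\begin{proof}
Put $h=\sum_{j\in E}h_j$ and $\fb=\sum_{j\in E}\fp_j$. In a regular local ring the height of a sum of proper ideals is at most the sum of their heights \cite[Ch. V]{Se}. Thus $h_1+\dots+h_r\le\htt\fb+\sum_{j\notin E}h_j$, and so $\htt\fb\ge h$.

The derived tensor product is represented by a complex of flat modules in degrees $0,\dots,h$, and its homology is supported in $V(\fb)$. At a prime $\fq\supset\fb$, a flat module has Ext-depth at least $\prof A_\fq\ge h$. Lemma~\ref{acyc} now excludes homology in positive degrees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{add}]
Put $\fa=\bigcap_j\fp_j^{(n_j)}$ and $n=\sum_jn_j$. Let ${\bf P}_j$ be the complex $A\to C(j)$, in homological degrees $0$ and $-1$. It has flat dimension at most $h_j-1$, and it projects onto $A$. The map $C(j)\to A/\fm^{n_j}$ sends ${\bf P}_j$ to the complex $A\to A/\fm^{n_j}$, which is quasi-isomorphic to $\fm^{n_j}$. So ${\bf P}_j\to A$ factors through the inclusion $\fm^{n_j}\to A$.

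Let $\bf P$ be the derived tensor product of all the ${\bf P}_j$. Its flat dimension is at most $\sum_j(h_j-1)$, and ${\bf P}\to A$ factors through $\fm^n\to A$. Filter each ${\bf P}_j$ by its two terms. Lemma~\ref{indep} then shows that the natural map from $\bf P$ to the ordinary tensor product
\[
A\to\bigoplus_jC(j)\to\bigoplus_{j<l}C(j)\otimes_AC(l)\to\cdots
\]
is a quasi-isomorphism. This complex lives in degrees $\le0$, and its cycles of degree $0$ contain $\fa$. We obtain morphisms $\fa\to{\bf P}\to\fm^n$ whose composite is the inclusion.

Let $M=\coker d_1$ and $i-1>\sum_j(h_j-1)$. Then $\Tor_{i-1}(M,{\bf P})=0$, so the map $\Tor_{i-1}(M,\fa)\to\Tor_{i-1}(M,\fm^n)$ is zero. As $i\ge2$, this is the map $\Tor_i(M,A/\fa)\to\Tor_i(M,A/\fm^n)$. Conclude by Lemma~\ref{trans}.
\end{proof}

\section{More about stiffness of higher order}
Over a stiff ring, the maximal minors of $t$ columns of $d_i$ in a minimal resolution generate an ideal of grade at least $i-t+1$; see \cite[Cor. 10.11]{HH1} and \cite[Th. 14]{SS}. This is the case $n=1$ of the next result, whose case $t=1$ is Theorem~\ref{main}. As in those papers, the proof factors out minimal generators. It uses that an extension of two $j$-th syzygies of finite projective dimension is again one \cite[Cor. 13]{SS}.

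\begin{Theorem}\label{columns}
Let $A$ be $n$-level along $\fp$, let $\bf F$ be a finite free resolution, and let $\prof A_\fp\le i-t$ with $t\ge1$. Take $z_1,\dots,z_t\in Z_i$ such that $z_1,\dots,z_{t-1}$ are part of a minimal system of generators. If all $t\times t$ minors of the matrix with columns $z_1,\dots,z_t$ lie in $\fp^{(n)}$, then
\[
z_t\in Az_1+\dots+Az_{t-1}+\fm^nZ_i .
\]
\end{Theorem}
\begin{proof}
We use induction on $t$. Let $t\ge2$, so that $i\ge2$. By Theorem~\ref{main} for $n=1$, the ideal $\fc$ of coordinates of $z_1$ has grade at least $i$; it may be the unit ideal. Extend the presentation $F_{i-1}^*\to A$ of $A/\fc$ to a free resolution and dualize. Since $\Ext^j(A/\fc,A)=0$ for $j<i$, this gives an exact sequence of finitely generated free modules
\[
0\to A\stackrel{z_1}{\to}F_{i-1}\stackrel{\psi}{\to}E_{i-2}\to\cdots\to E_0 .
\]
Put $Z'=\psi(Z_i)\cong Z_i/Az_1$. In the exact sequence
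\[
0\to F_{i-1}/Z_i\to E_{i-2}/Z'\to\coker\psi\to0
\]
both ends are $(i-2)$-th syzygies of finite projective dimension, hence so is the middle. Thus $Z'\subset E_{i-2}$ is the image of the $(i-1)$-th map of a finite free resolution.

Because $\prof A_\fp<i$, we have $\fc\not\subset\fp$, so $z_1$ is part of a basis of $(F_{i-1})_\fp$. The images of $z_2,\dots,z_t$ in the free module $(F_{i-1}/Az_1)_\fp$ therefore have all their minors of size $t-1$ in $\fp^nA_\fp$. Hence the minors of size $t-1$ of $\psi z_2,\dots,\psi z_t$ lie in $\fp^{(n)}$. Also $\psi z_2,\dots,\psi z_{t-1}$ are part of a minimal system of generators of $Z'$. By induction $\psi z_t\in A\psi z_2+\dots+A\psi z_{t-1}+\fm^nZ'$, which is the assertion.
\end{proof}

We turn to the limits of our results. In the examples $\bf F$ is a Koszul complex, with differential $d$ and standard basis $e_1,e_2,\dots$ of $F_1$.

\begin{Example}
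The exponents and ranges are optimal, already over regular rings. Let $\bf F$ be the Koszul complex on a regular system of parameters. Let $\fp_1,\dots,\fp_r$ be generated by disjoint subsets of these parameters, of sizes $h_1,\dots,h_r$. Note that $\fm^jZ_i\subset\fm^{j+1}F_{i-1}$ for all $j$.

Choose a parameter $x_j$ from each subset, and put $n=\sum n_j$. The element $x_1^{n_1}\cdots x_r^{n_r}\,d(e_1\wedge\dots\wedge e_i)$ has its coordinates in $\bigcap\fp_j^{n_j}$, and it is not in $\fm^{n+1}Z_i$.

Next let $\omega_j$ be the product of the basis vectors belonging to $\fp_j$, and let $i=1+\sum(h_j-1)$. The nonzero coordinates of $d\omega_1\wedge\dots\wedge d\omega_r\in Z_i$ are, up to sign, monomials of degree $r$ in $\bigcap\fp_j$. So this element is not in $\fm^rZ_i$.
\end{Example}

\begin{Example}\label{hyp}
The level of the ring is the best possible exponent, however high the order of vanishing. Let
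\[
A=k[[x,y,u,v]]/(x^ny-u^nv),\qquad\fp=(x,u).
\]
Then $\prof A_\fp=1$. The two sides of (\ref{level}) are $(1-T^{n+1})/(1-T)^4$ and $(1-T^n)/(1-T)^4$. So $A$ is $n$-level along $\fp$, but not $(n+1)$-level. For any $N\ge1$, let $\bf F$ be the Koszul complex on the system of parameters $y,\ v-u^N,\ x^N$. Put $w=(x^ne_1-u^ne_2)\wedge e_3$. Then
\[
z=dw=u^{n+N}e_3-x^N(x^ne_1-u^ne_2)\in Z_2\cap\fp^{n+N}F_1 .
\]
If $z$ were in $\fm^{n+1}Z_2$, then $w$ would be in $\fm^{n+1}F_2+A\,d(e_1\wedge e_2\wedge e_3)$. The coefficient of $e_2\wedge e_3$ would give $u^n\in(y)+\fm^{n+1}$, which is false.
\end{Example}

In this example $i=\htt\fp+1$. For ordinary powers on a hypersurface, no larger $i$ can fail.

\begin{Proposition}
Let $A=R/(f)$ with $R$ regular local and $f\ne0$. For every prime $\fp$ of $A$, every $n$ and every finite free resolution over $A$,
\[
Z_i\cap\fp^nF_{i-1}\subset\fm^nZ_i\qquad\text{whenever }i>\htt\fp+1 .
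\]
\end{Proposition}
\begin{proof}
By faithful flatness we may complete $R$ and replace $\fp$ by a minimal prime of its extension. Let $\fp'\subset R$ be the preimage of $\fp$, and $\nu$ the order of $f$ in $R_{\fp'}$. Construct the algebras $C_j$ of section 3 for $R$ and $\fp'$, with $C_j=0$ for $j\le0$. Recall that $R$ is $j$-level along $\fp'$ for every $j\ge1$.

Since $f\in\fp'^{(\nu)}$ kills $C_\nu$, multiplication by $f$ induces a map $C_{n-\nu}\to C_n$. It is injective after localization at $\fp'$, by (\ref{dec}) and because $\Gr(R_{\fp'})$ is a domain. As $C_{n-\nu}$ embeds in its localization, the map itself is injective.

Its cokernel $Y=C_n/fC_n$ is an $A$-module through which $A/\fp^n\to A/\fm^n$ factors, and it is killed by $\fp^n$. The Ext-depths of $Y$ over $R$ and over $A$ agree at each prime. So (\ref{depth}) gives $\Edp Y_\fq\ge\htt(\fq/\fp)-1$ for $\fq\supset\fp$. Apply Lemma~\ref{tor} with $\delta=1$, and then Lemma~\ref{trans}.
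\end{proof}

\begin{Example}
In codimension three no fixed increase of $i$ suffices. Take $a\ge2$ and $n=2a-1$, and put
\[
g=\sum_{l=1}^ay_lu^{l-1}v^{a-l},\qquad A=k[[y_1,\dots,y_a,u,v,w]]/(u^a,\ v^a,\ w^n+g).
\]
This complete intersection is finite and free over $k[[y_1,\dots,y_a]]$, and $\fp=(u,v,w)$ is its minimal prime. For $\sigma=(uv)^{a-1}$ we have
\[
y_l\sigma=u^{a-l}v^{l-1}g=-u^{a-l}v^{l-1}w^n\in\fp^n .
\]
But $\sigma\notin\fm^n$, as one sees in the quotient $k[u,v]/(u^a,v^a)$. In the Koszul complex on $y_1,\dots,y_a$, the syzygy $Z_a$ is free on $z_0=d(e_1\wedge\dots\wedge e_a)$. Thus $\sigma z_0$ lies in $\fp^nF_{a-1}$ and not in $\fm^nZ_a$, although $\htt\fp=0$ and $a$ is arbitrary.
\end{Example}

\begin{Question}
The conclusion of Theorem~\ref{columns} implies that $z_1\wedge\dots\wedge z_t\in\fm^n\bigwedge^tZ_i$. This statement is symmetric in the columns, and it makes sense when none of them is a minimal generator. Does it hold, say over a regular ring, with no minimality assumption on $z_1,\dots,z_{t-1}$?
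\end{Question}

\end{document}
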